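\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\eps}{\epsilon}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\ints}{\mathbb{Z}}

\begin{document}

\title{Surplus pacing drives meandering spiral waves at the optimal speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feedback from one sensor can make a meandering cardiac spiral wave drift, but the drift may stall or end in confinement. Working within response-function theory, we prove that a smooth stimulus running slightly faster than the sensed rhythm moves the spiral away by one wavelength per surplus cycle, over distances at which fixed pulse trains remain trapped. For weak forcing and small residual jitter, its speed approaches the largest that any controller reading the sensor can guarantee at equal power. A finite preamble extends the escape to every initial position.
\end{abstract}

\maketitle

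Rotating spiral waves organize the activity of many excitable media, from chemical reactions to heart muscle~\cite{Winfree,Pertsov}. In the heart they sustain dangerous arrhythmias. Their tips often meander, because each turn runs into tissue that has only partly recovered from the previous one~\cite{Fenton}. A spiral that reaches an inexcitable boundary can be absorbed there, so weak stimuli that move it reliably would offer an alternative to strong shocks.

Resonance-based feedback control (RFC) pursues this aim by firing a global stimulus whenever a front passes a sensor, which keeps the forcing in step with the rotation~\cite{Davydov,Biktashev,Morgan,Hussaini}.

The resulting drift tends to close into orbits around the sensor. These resonance attractors were observed for meandering spirals~\cite{Grill} and explained by a low-dimensional map~\cite{Karma}. Changing the feedback parameters during a run can transfer a spiral between orbits~\cite{Kheowan}, a change of delay can break a failed pacing loop~\cite{Morgan}, and a line of sensors can produce straight drift~\cite{Yuan}. Recently, Roshan, Dierckx, and Majumder~\cite{Roshan} identified two further obstacles in a cardiac model with pronounced memory. Successive displacements can nearly cancel, leaving the spiral quasi-stationary, or they can confine it to the sensor. By replacing each pulse with a long, weak train, these authors terminated the spiral for all 81 sensor positions tested in a $12\times12~\mathrm{cm^2}$ sheet. That evidence is numerical and concerns one domain. Can a single sensor guarantee escape from a domain of any size, and at what speed?

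Here, we answer both questions within the weak-forcing equations of motion. Fixed pulse trains generically do not suffice, since far from the sensor they change the distance to it by less than a wavelength. Pacing at the sensed rate plus a constant offset removes this obstruction, together with quasi-stationarity, and gives an explicit bound on the escape time. We then prove a matching speed limit for all controllers that read the sensor, and give a procedure that ends confinement whatever the sensor records inside the core. All results are analytical, and the proofs are in the End Matter.

We describe the spiral by the center $z=Re^{i\vartheta}$ of its meander flower, measured from the sensor, its rotation phase $\varphi$, and its meander phase $\psi$. Under a uniform stimulus $I(t)$ of size $\eps$, response-function theory gives~\cite{Dierckx17,Dierckx19}
\begin{subequations}\label{eq:model}
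\begin{align}
\dot z&=I\,e^{i\varphi}Z(\psi)+\xi_z,\\
\dot\varphi&=\omega+I\,Q(\psi)+\xi_\varphi,\\
\dot\psi&=\Omega+I\,P(\psi)+\xi_\psi .
\end{align}
\end{subequations}
Here $\omega>0$ is the mean activation frequency far from the core and $\Omega>0$ is the petal frequency. The responses $Z$, $Q$, and $P$ are $2\pi$-periodic and continuously differentiable. Memory enters through $Z=\sum_m Z_me^{im\psi}$, the lasting displacement caused by a unit impulse. Its dependence on $\psi$ may be arbitrarily strong.

We assume $Z_0\neq0$ and $2\omega/\Omega\notin\ints$. The spiral of Ref.~\cite{Roshan} traces five petals in three turns, so that $2\omega/\Omega\simeq6/5$. The natural speed is
\begin{equation}
v=\eps|Z_0|/2,
\end{equation}
as in the resonant drift of a rigid spiral~\cite{Biktasheva}. The terms $\xi$ stand for weak heterogeneity, frequency wander, and higher-order corrections. They are arbitrary, subject to $|\xi_z|\le\sigma v$ and $|\xi_\varphi|,|\xi_\psi|\le C\eps$. The constant $C$ may be large, which rules out open-loop forcing as a reliable means of transport. Units are dimensionless, and all results hold for sufficiently small $\eps$ with the other constants fixed.

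Outside a core region $R<a$, we assume that fronts travel outward and reach the sensor once per turn. The $n$th activation occurs when
\begin{equation}\label{eq:sensor}
x\equiv\varphi-\vartheta-\kappa(R)=2\pi n+h_n .
\end{equation}
The propagation phase $\kappa$ satisfies $0<k_-\le\kappa'\le k_+$, and far from the core $\kappa'$ tends to the wavenumber $k=2\pi/\lambda$. The jitter $h_n$, caused mainly by meander, is arbitrary within the bounds
\begin{equation}\label{eq:jitter}
|h_n|\le J,\qquad |h_{n+1}+\dots+h_{n+q}|\le q\eta ,
\end{equation}
for some fixed $q$. Thus $\eta$ is the jitter that survives averaging over $q$ beats. For $R<a$ the activation times are unconstrained. We write $b=a+2\pi/k_-$.

Consider first the protocols in which each activation time $t_n$ launches the same waveform, $I=\eps\sum_np(t-t_n)$, where $p$ is bounded and of finite duration. They include delayed pulses and the trains of Ref.~\cite{Roshan}. To first order, one waveform displaces the spiral by $\eps e^{i\varphi}S(\psi)$, with
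\begin{equation}\label{eq:shift}
S(\psi)=\sum_m Z_m\,\hat p(\omega+m\Omega)\,e^{im\psi}
\end{equation}
and $\hat p(f)=\int p(t)e^{ift}dt$. A brief pulse has a flat spectrum. The harmonics $m\neq0$ then compete with $Z_0$ and can cancel it over a few beats, as observed in Ref.~\cite{Roshan}. A long train attenuates the high harmonics, but a second obstruction remains.

\textit{Result 1: fixed trains are trapped.} Let $\Omega/\omega$ be irrational and $\hat p(\omega)\neq0$. If $J$ and $\sigma$ lie below a positive threshold, which depends on $p$ and on the spiral, then every trajectory with $R(0)\ge b$ obeys
\begin{equation}\label{eq:trap}
|\kappa(R(t))-\kappa(R(0))|<2\pi\quad\text{for all }t\ge0 .
\end{equation}

Small $J$ is the situation far from the core, when the emitted waves damp the meander modulation. Result 1 carries the rings of Refs.~\cite{Grill,Karma} over to general waveforms and general meander responses. It does not conflict with the simulations of Ref.~\cite{Roshan}, because in a small sheet a ring can intersect the boundary. It shows that such success need not persist in larger domains.

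These observations suggest that the stimulus should be narrow in frequency and should not keep a fixed phase relative to the sensor. Let $N(t)$ count the activations. We propose the offset feedback
\begin{equation}\label{eq:protocol}
I=\eps\cos\chi,\qquad \chi(t)=\frac{2\pi}{T}\int_{t-T}^{t}N(t')\,dt'+\nu t ,
\end{equation}
with $T=\eps^{-1/2}$. The pacing frequency $\dot\chi$ is the activation frequency measured over the last interval $T$, plus an offset $\nu$. The controller needs no knowledge of $\omega$, $\Omega$, the meander phase, or the position of the spiral. Choosing $\nu$ requires only a lower estimate of $k_-v(\cos\eta-\sigma)$.

\textit{Result 2: one wavelength per surplus cycle.} Let $\eta<\pi/2$ and $\nu=\rho k_-v$, with $0\le\rho<\cos\eta-\sigma$. Then every trajectory with $R(0)\ge b$ obeys
\begin{equation}\label{eq:main}
|\kappa(R(t))-\kappa(R(0))-\nu t|<2\pi\quad\text{for all }t\ge0 .
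\end{equation}
For $\nu>0$ it therefore reaches any distance $L>R(0)$ in a time
\begin{equation}\label{eq:time}
t_L\le\frac{\kappa(L)-\kappa(R(0))+2\pi}{\nu}.
\end{equation}

The mean outward speed is $\nu/k$, whatever the disturbances and the harmonics $Z_{m\neq0}$. The same estimate holds between any two instants, so no stall lasts longer than $2\pi/\nu$. The raw jitter $J$ need not be small, and the ratio $\omega/\Omega$ may be locked at $3/5$.

To see the mechanism, set $\eta=\sigma=0$ and $\kappa=kR$, and let $\gamma$ be the angle between the drift and the outward direction. The averaged motion is
\begin{equation}\label{eq:adler}
\dot R=v\cos\gamma,\qquad \dot\gamma=kv\cos\gamma-\nu ,
\end{equation}
an Adler equation~\cite{Adler}. For $\nu=0$ it locks at $\gamma=\pi/2$, which is the resonance attractor. For $0<\nu<kv$ it locks at $\cos\gamma=\nu/kv$, so the rings expand and carry the spiral with them. In this state the spiral turns once per stimulus cycle relative to the line of sight. Each cycle in excess of the sensor count is then a front that has been emitted but has not yet arrived, and it adds one wavelength between core and sensor.

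An excessive offset is tolerated by Eq.~\eqref{eq:adler}, which for $\nu>kv$ still gives the positive mean speed $(\nu-\sqrt{\nu^2-k^2v^2})/k$. For illustrative values $\lambda=5$~cm and $v=0.5$~cm/s, the best offset is $0.1$~Hz, about $1.3\%$ of the rotation rate in Ref.~\cite{Roshan}.

A more elaborate controller might try to exploit the other harmonics of $Z$. Activation times alone do not allow it to do so reliably. Let $E=\int_0^tI^2dt'$ measure the energy spent.

\textit{Result 3: the speed limit.} Take any deterministic controller that reads only the activation times and obeys $|I|\le A\eps$. Suppose that $\Omega$ is known only to lie in some interval, however short, and that $C$ is at least the constant $C_0$ of Eq.~\eqref{eq:C0}. For every $t>0$ there is an admissible trajectory outside the core, with $J=\sigma=0$, on which
\begin{equation}\label{eq:limit}
|z(t)-z(0)|\le|Z_0|\sqrt{tE/2}+O(\eps^{4/3}t+\eps^{1/3}).
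\end{equation}

At the mean power $\eps^2/2$ of the cosine, the leading term is $vt$. Offset feedback attains any fraction below $(k_-/k)(\cos\eta-\sigma)$ of this limit. It is thus asymptotically optimal in the far field when $\eta$ and $\sigma$ are small. Equivalently, it approaches the least energy, $2\ell^2/(|Z_0|^2t)$, that can guarantee a displacement $\ell\gg\lambda$ in time $t$.

The limit rises if $Z$ is known and $\psi$ is measured by other means. Write $\|Z\|^2=\sum_m|Z_m|^2$. For $\xi_z=0$, no stimulus of size $O(\eps)$ and mean power $\eps^2/2$ can sustain a speed above $v_*=\eps\|Z\|/2$, to leading order. The matched stimulus
\begin{equation}\label{eq:matched}
I=\eps\,\RE[e^{i\chi}Z(\psi)]/\|Z\|
\end{equation}
has this power and satisfies Result 2 with $v_*$ in place of $v$. Matching a waveform to the response is familiar from optimal entrainment~\cite{Harada}. Here it shows that leaving the meander phase unobserved costs exactly the factor $|Z_0|/\|Z\|$ in guaranteed speed.

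Confinement requires a separate step, since inside the core the sensor may carry no information about the rotation. We force the spiral briefly at a fixed trial frequency and compare the number of activations with the number of stimulus cycles. An excess of activations signals approach, in which case we reverse the sign of the stimulus before continuing. This use of the Doppler shift resembles range-only navigation in robotics~\cite{Matveev}.

\textit{Result 4: escape from every position.} Assume the hypotheses of Result 2 with $\nu>0$, and let $\omega$ be known to within $\pm\Delta\omega$. There are a constant $c>0$ and a deterministic preamble of duration
\begin{equation}\label{eq:t0}
t_0=O(\eps^{-1}+\eps^{-2}\Delta\omega)
\end{equation}
with the following property. If $|\xi_z|,|\xi_\varphi|\le c\eps$ during the preamble, then $R(t_0)\ge b$ for every initial state, including $z(0)=0$. Offset feedback then reaches any distance $L>b$ by the time $t_0+[\kappa(L)-\kappa(b)+2\pi]/\nu$. Neither $c$ nor $t_0$ depends on $L$.

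Delay changes were already known to move a spiral from one orbit to another~\cite{Kheowan}. We have shown that a steady phase advance, combined with a narrow-band stimulus, turns this into quantized transport that survives strong meander. Compared with the pulse trains of Ref.~\cite{Roshan}, it comes with an escape time for every sensor position and domain size, and with a speed that cannot be improved using the same information. Equation~\eqref{eq:main} is also easy to test, since it predicts the displacement from two counts and the wavelength.

The guarantees are theorems about Eqs.~\eqref{eq:model} and \eqref{eq:sensor}, and we have not tested them in an ionic model. They do not cover breakup, hypermeander, or the final absorption at a boundary, where perturbations are no longer weak~\cite{Biktashev}. The travel time to the sensor adds an error of order $\eps R$ to $h_n$, and long delays can destabilize RFC~\cite{Zykov}, so in a real medium the sensor law should be trusted only for $\eps L\ll1$. Finally, the preamble is conservative and is slow when $\omega$ is poorly known. It is best kept for cases in which offset feedback alone has failed.

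\begin{thebibliography}{99}
\bibitem{Winfree} A. T. Winfree, Science \textbf{175}, 634 (1972).
\bibitem{Pertsov} A. M. Pertsov \textit{et al.}, Circ. Res. \textbf{72}, 631 (1993).
\bibitem{Fenton} F. Fenton and A. Karma, Chaos \textbf{8}, 20 (1998).
\bibitem{Davydov} V. A. Davydov, V. S. Zykov, A. S. Mikhailov, and P. K. Brazhnik, Radiophys. Quantum Electron. \textbf{31}, 419 (1988).
\bibitem{Biktashev} V. N. Biktashev and A. V. Holden, Chaos Solitons Fractals \textbf{5}, 575 (1995).
\bibitem{Morgan} S. W. Morgan, G. Plank, I. V. Biktasheva, and V. N. Biktashev, Biophys. J. \textbf{96}, 1364 (2009).
\bibitem{Hussaini} S. Hussaini \textit{et al.}, Chaos \textbf{34}, 031103 (2024).
\bibitem{Grill} S. Grill, V. S. Zykov, and S. C. M\"uller, Phys. Rev. Lett. \textbf{75}, 3368 (1995).
\bibitem{Karma} A. Karma and V. S. Zykov, Phys. Rev. Lett. \textbf{83}, 2453 (1999).
\bibitem{Kheowan} O.-U. Kheowan, V. S. Zykov, O. Rangsiman, and S. C. M\"uller, Phys. Rev. Lett. \textbf{86}, 2170 (2001).
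\bibitem{Yuan} G. Yuan \textit{et al.}, EPL \textbf{90}, 10013 (2010).
\bibitem{Roshan} N. Roshan, H. Dierckx, and R. Majumder, arXiv:2611.18969 (2026).
\bibitem{Dierckx17} H. Dierckx, I. V. Biktasheva, H. Verschelde, A. V. Panfilov, and V. N. Biktashev, Phys. Rev. Lett. \textbf{119}, 258101 (2017).
\bibitem{Dierckx19} H. Dierckx, A. V. Panfilov, H. Verschelde, V. N. Biktashev, and I. V. Biktasheva, arXiv:1901.05530 (2019).
\bibitem{Biktasheva} I. V. Biktasheva, D. Barkley, V. N. Biktashev, and A. J. Foulkes, Phys. Rev. E \textbf{81}, 066202 (2010).
\bibitem{Adler} R. Adler, Proc. IRE \textbf{34}, 351 (1946).
\bibitem{Harada} T. Harada, H.-A. Tanaka, M. J. Hankins, and I. Z. Kiss, Phys. Rev. Lett. \textbf{105}, 088301 (2010).
\bibitem{Matveev} A. S. Matveev, H. Teimoori, and A. V. Savkin, Automatica \textbf{47}, 177 (2011).
\bibitem{Zykov} V. S. Zykov, O.-U. Kheowan, O. Rangsiman, and S. C. M\"uller, Phys. Rev. E \textbf{65}, 026206 (2002).
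\end{thebibliography}

\appendix

\section*{End Matter}

\subsection*{Reduced model}

Reference~\cite{Dierckx17} shows that, to first order, a perturbation changes the rates of the center and of both phases by its overlap with the corresponding response functions. For a uniform stimulus this gives Eq.~\eqref{eq:model}, with the second-order remainder included in $\xi$. The phase $\varphi$ is defined up to an integer multiple of $\psi$, which we fix by requiring one distant activation per turn. We take Eqs.~\eqref{eq:model}, \eqref{eq:sensor}, and \eqref{eq:jitter} as the definition of the model.

The disturbances are measurable, and differential relations hold almost everywhere. The function $\kappa$ is continuously differentiable and is extended linearly below $a$. Constants in $O(\cdot)$ may depend on the fixed parameters, but not on $\eps$, time, the initial state, or the realization of $\xi$ and $h_n$.

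Put $\theta=\varphi-\vartheta=x+\kappa(R)$. While $R\ge a$ and $I=O(\eps)$,
\begin{equation}\label{eq:radial}
\dot R=I\,\RE[e^{i\theta}Z(\psi)]+\xi_R,\qquad|\xi_R|\le\sigma v ,
\end{equation}
both $\dot x$ and $\dot\theta$ equal $\omega+O(\eps)$, and $\dot\psi=\Omega+O(\eps)$. Equation~\eqref{eq:sensor} means that, on each time interval with $R\ge a$, the sensor fires exactly when $x$ crosses a member of the increasing sequence $2\pi n+h_n$.

Oscillating terms are removed by the usual near-identity transformations of averaging theory. They use the periodic solutions of
\begin{equation}\label{eq:homological}
\Omega G'=Z-Z_0,\qquad \Omega H'+2i\omega H=Z .
\end{equation}
The first exists because its right-hand side has zero mean, and the second because $2\omega/\Omega\notin\ints$. Both are continuously differentiable, and no small divisors arise.

\subsection*{Barrier criterion}

Let $\gamma(t)$ be continuous and $0<\beta\le\pi/2$. Suppose that $\gamma$ falls by less than $\beta$ over every time interval that it spends within $\beta$ of $2\pi\ints$. Suppose also that it rises by less than $\beta$ over every interval that it spends within $\beta$ of $\pi+2\pi\ints$. Then any two values of $\gamma$ differ by less than $2\pi$.

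Indeed, a range of length $2\pi$ contains a segment of length $\beta$ with one end in $2\pi\ints$. If $\gamma$ fell through the whole range, it would cross this segment downward without leaving it, between its last visit to the upper end and its next visit to the lower end. This contradicts the first assumption. A rise by $2\pi$ is excluded in the same way.

Below we apply the criterion to $\gamma=\kappa(R)-\nu t+\mathrm{const}$, with $\nu\ge0$, up to the first time at which $R=a$. If $R(0)\ge b$, it gives $\kappa(R)>\kappa(b)-2\pi\ge\kappa(a)$. That time therefore never arrives, and the conclusion holds for all $t\ge0$.

\subsection*{Fixed pulse trains}

For small $J$, activations are spaced by $2\pi/\omega+O(J+\eps)$. A bounded number of waveforms overlap, so $I=O(\eps)$. At an activation, $\theta=\kappa(R)+h_n$ modulo $2\pi$. Integrating Eq.~\eqref{eq:radial} over each waveform gives
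\begin{align}
R(t'')-R(t')={}&\eps\sum_{t'\le t_n\le t''}\RE\big[e^{i\kappa(R)+ih_n}S(\psi)\big]_{t_n}\nonumber\\
&+O(\eps)+O(\eps^2+\sigma\eps)(t''-t'),
\end{align}
where $S(\psi)=\int p(t)e^{i\omega t}Z(\psi+\Omega t)dt$, in agreement with Eq.~\eqref{eq:shift}. The $O(\eps)$ term accounts for waveforms cut by the endpoints.

The mean of $S$ is $S_0=Z_0\hat p(\omega)\neq0$. By uniform equidistribution of an irrational rotation, there is an integer $r$ such that, for all $\psi$,
\begin{equation}
\Big|\frac1r\sum_{l=1}^{r}S(\psi+2\pi l\Omega/\omega)-S_0\Big|\le\frac{|S_0|}{4}.
\end{equation}
Within a block of $r$ activations, $R$ changes by $O(\eps)$ and $\psi(t_{n+l})=\psi(t_n)+2\pi l\Omega/\omega+O(J+\eps)$.

Set $\gamma=\kappa(R)+\arg S_0$. While $\gamma$ stays within $\pi/3$ of $\pi+2\pi\ints$, each complete block changes $R$ by at most
\begin{equation}
\eps r|S_0|\big[-\tfrac12+\tfrac14+O(J+\sigma+\eps)\big],
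\end{equation}
which is negative for small $J$, $\sigma$, and $\eps$. Over any such interval, $\gamma$ can therefore rise only by $O(\eps)$. Likewise, it can fall only by $O(\eps)$ while it stays within $\pi/3$ of $2\pi\ints$. The barrier criterion proves Result 1.

\subsection*{Offset feedback}

The controller starts recording at time $-T$, and any stimulus before $t=0$ is $O(\eps)$. Since $R(0)\ge b$ and $\eps T\to0$, we have $R\ge a$ on $[-T,0]$.

We first relate $\chi$ to the state of the spiral. Between activations $n$ and $n+1$, put $j=2\pi n+\pi-x$. Then
\begin{equation}\label{eq:count}
2\pi N=x+j+\mathrm{const},\qquad|j|\le\pi+J .
\end{equation}
Over one complete beat,
\begin{equation}
\int j\,dx=-\pi(h_n+h_{n+1})+\tfrac12(h_n^2-h_{n+1}^2).
\end{equation}
The squares telescope when beats are summed, and by Eq.~\eqref{eq:jitter} any $l$ consecutive $h_n$ sum to at most $l\eta+qJ$ in modulus. Using $\dot x=\omega+O(\eps)$, we obtain
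\begin{equation}
\Big|\int_{t-T}^{t}j\,dt'\Big|\le\eta T+O(1+\eps T).
\end{equation}
The mean of $x$ over the same window is $x(t)-\omega T/2+O(\eps T)$. With $T=\eps^{-1/2}$ it follows that
\begin{equation}
\chi=x+\nu t+\chi_0+h(t),\qquad|h|\le\eta+O(\eps^{1/2}),
\end{equation}
for a constant $\chi_0$. Differentiating Eq.~\eqref{eq:protocol} and using Eq.~\eqref{eq:count} also gives $\dot\chi=\omega+O(\eps^{1/2})$.

Next we remove the meander. Equation~\eqref{eq:radial} reads
\begin{equation}\label{eq:split}
\dot R=\frac{\eps}{2}\RE\big[Ze^{i(\theta-\chi)}+Ze^{i(\theta+\chi)}\big]+\xi_R .
\end{equation}
The phases $\theta-\chi$ and $\theta+\chi$ advance at the rates $0$ and $2\omega$, up to $O(\eps^{1/2})$. Define
\begin{align}
g&=\frac{\eps}{2}\RE\big[G(\psi)e^{i(\theta-\chi)}+H(\psi)e^{i(\theta+\chi)}\big],\\
\gamma&=\kappa(R)-\nu t-\chi_0+\arg Z_0 .
\end{align}
Then $g=O(\eps)$ and $\theta-\chi+\arg Z_0=\gamma-h$. Equation~\eqref{eq:homological} yields
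\begin{equation}\label{eq:averaged}
\frac{d}{dt}(R-g)=v\cos(\gamma-h)+\xi_R+O(\eps^{3/2}).
\end{equation}
For $h=\xi_R=0$ and $\kappa=kR$, the leading order is Eq.~\eqref{eq:adler}.

Finally, choose $\beta\in(0,\pi/2-\eta)$ with $\cos(\eta+\beta)-\sigma>\rho$. When $\gamma$ is within $\beta$ of $2\pi\ints$, the right-hand side of Eq.~\eqref{eq:averaged} exceeds $\rho v=\nu/k_-$ for small $\eps$. Hence $\kappa(R-g)-\nu t$ increases. When $\gamma$ is within $\beta$ of $\pi+2\pi\ints$, the right-hand side is negative, and the same function decreases. This function differs from $\gamma$ by a constant plus $O(\eps)$. The barrier criterion proves Result 2.

The result also holds for the nonnegative stimulus $I=\eps(1+\cos\chi)$. The additional term in Eq.~\eqref{eq:split} is removed by adding $\eps\RE[F(\psi)e^{i\theta}]$ to $g$, where $\Omega F'+i\omega F=Z$. A periodic $F$ exists because $\omega/\Omega\notin\ints$.

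\subsection*{Speed limits}

To prove Result 3, we construct disturbances that hide the motion from the sensor. Let $I$ be the output of the controller when it receives the periodic sequence $t_n=2\pi n/\omega$. Choose $R(0)>a+A\eps t\max|Z|$, so that the core cannot be reached by time $t$. For each allowed $\Omega$, solve $\dot z=Ie^{i\varphi}Z(\psi)$ with
\begin{equation}
\psi(t')=\Omega t',\qquad\varphi(t')=\omega t'+\vartheta+\kappa(R).
\end{equation}
This is a solution of Eq.~\eqref{eq:model} with $\xi_z=0$, $\xi_\psi=-IP$, and $\xi_\varphi=\dot\vartheta+\kappa'\dot R-IQ$. The disturbances are admissible if $C$ is at least
\begin{equation}\label{eq:C0}
C_0=A\big[(k_++a^{-1})\max|Z|+\max|Q|+\max|P|\big].
\end{equation}
Since $x=\omega t'$, the sensor fires at exactly the assumed times, with $h_n=0$. The loop is thus consistent, and $I$ is the same function for every $\Omega$.

For $t<\eps^{-2/3}$ the displacement is $O(\eps^{1/3})$. Otherwise, divide $[0,t]$ into equal windows $B$ of length $w\in[\eps^{-2/3},2\eps^{-2/3}]$. Put $\hat I_B(f)=\int_BIe^{ift'}dt'$ and $E_B=\int_BI^2dt'$. In each window $\varphi-\omega t'$ varies by $O(\eps w)$, so
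\begin{equation}\label{eq:windows}
|z(t)-z(0)|\le\sum_{B,m}|Z_m|\,|\hat I_B(\omega+m\Omega)|+O(\eps^2wt).
\end{equation}
Here $\sum_m|Z_m|<\infty$, because $Z$ is continuously differentiable.

For $m=0$, there is a phase $\phi$ with $|\hat I_B(\omega)|=\int_BI\cos(\omega t'+\phi)dt'$. The Cauchy--Schwarz inequality bounds this by $[E_B(w+\omega^{-1})/2]^{1/2}$. Applying it again to the sum over windows gives
\begin{equation}
\sum_B|\hat I_B(\omega)|\le\sqrt{tE/2}+O(\eps t/w).
\end{equation}

For $m\neq0$, average over the allowed interval of $\Omega$, of length $\Delta\Omega$. Plancherel's theorem gives
\begin{equation}
\big\langle|\hat I_B(\omega+m\Omega)|^2\big\rangle_\Omega\le\frac{2\pi E_B}{|m|\,\Delta\Omega}=O(\eps^2w).
\end{equation}
The terms with $m\neq0$ in Eq.~\eqref{eq:windows} therefore have a total mean of $O(\eps t/\sqrt w)$, and some $\Omega$ does not exceed this mean. All error terms are $O(\eps^{4/3}t)$, which proves Eq.~\eqref{eq:limit}.

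Now allow full knowledge of the state, with $\xi_z=0$ and $I=O(\eps)$. Solving Eq.~\eqref{eq:homological} with $|Z|^2-\|Z\|^2$ and $Z^2$ as the right-hand sides shows that
\begin{equation}
\int_0^t\big(|Z|^2-\|Z\|^2\big)dt'\quad\text{and}\quad\int_0^te^{2i\varphi}Z^2dt'
\end{equation}
are both $O(1+\eps t)$. The displacement in a direction $\phi$ is $\int_0^tI\,\RE[e^{i(\varphi-\phi)}Z]dt'$. By the Cauchy--Schwarz inequality,
\begin{equation}
|z(t)-z(0)|^2\le E\big[\tfrac12\|Z\|^2t+O(1+\eps t)\big],
\end{equation}
which gives the limit $v_*$.

For the matched stimulus~\eqref{eq:matched}, Eq.~\eqref{eq:split} holds with $|Z|^2/\|Z\|$ in place of the first $Z$ and $Z^2/\|Z\|$ in place of the second. The proof of Result 2 then applies with $Z_0$ replaced by $\|Z\|$. The same averaging, with $\chi$ in place of $\varphi$, shows that the mean power is $\eps^2/2$ to leading order.

\subsection*{Release from confinement}

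Define
\begin{equation}
\ell_0=4b+\frac{3\pi+2J+1}{k_-},\qquad\tau=\frac{\ell_0}{v}.
\end{equation}
A trial at frequency $\omega'$ applies $I=\eps\cos\omega't$ for $0\le t\le\tau$ and records
\begin{equation}
D=2\pi[N(\tau)-N(0)]-\omega'\tau .
\end{equation}
It then applies $I=s\eps\cos\omega't$ for $\tau<t\le3\tau$, with $s=-1$ if $D>0$ and $s=1$ otherwise. By construction, $sD\le0$. We claim that $R(3\tau)\ge b$ whenever $|\omega'-\omega|\le c\eps$, for a sufficiently small $c\le1$.

Put $\alpha=\varphi-\omega't$, and let $K$ be the periodic solution of $\Omega K'+i\omega K=Q$. On each leg of the trial, with the sign of the stimulus denoted by $\pm$,
\begin{align}
\frac{d}{dt}\big[\alpha\mp\eps\RE(Ke^{i\omega't})\big]&=\omega-\omega'+\xi_\varphi+O(\eps^2),\\
\frac{d}{dt}\big[z\mp\tilde g\big]&=\pm\frac\eps2Z_0e^{i\alpha}+\xi_z+O(\eps^2),
\end{align}
where $\tilde g=\frac\eps2[Ge^{i\alpha}+He^{i(\varphi+\omega't)}]$. Because $\eps\tau$ is fixed, $\alpha$ changes by only $O(c+\eps)$. The path thus lies within $O(c+\eps)$ of an ideal one, which starts at $z(0)$ and moves at speed $v$, first by $\ell_0\zeta$ and then by $2s\ell_0\zeta$, for some $|\zeta|=1$. Choose $c$ and $\eps$ so small that the change in $\alpha$ is at most $1$ and the path error is at most $b/2$.

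Suppose that $R(3\tau)<b$. Then $|z(0)+(1+2s)\ell_0\zeta|<3b/2$, and so
\begin{equation}
\big|z(t)-[vt-(1+2s)\ell_0]\zeta\big|<2b\quad\text{for }0\le t\le\tau .
\end{equation}
The comparison point moves from $-3\ell_0\zeta$ to $-2\ell_0\zeta$ if $s=1$, and from $\ell_0\zeta$ to $2\ell_0\zeta$ if $s=-1$. In both cases $R>\ell_0-2b>a$ throughout the first leg, $\vartheta$ changes by less than $\pi$, and
\begin{equation}
s[R(0)-R(\tau)]>\ell_0-4b .
\end{equation}
The sensor law therefore holds on this leg. By Eq.~\eqref{eq:count}, $D$ equals the increment of $\alpha-\vartheta-\kappa(R)+j$, whence
\begin{equation}
sD>k_-(\ell_0-4b)-1-\pi-2(\pi+J)=0 .
\end{equation}
This contradicts $sD\le0$ and proves the claim.

The preamble runs through $M=O(1+\Delta\omega/\eps)$ trial frequencies, spaced so that one of them lies within $c\eps$ of $\omega$. Any trial moves the spiral by at most $\ell_1=3\tau\eps(\max|Z|+c)$, which is independent of $\eps$. After each trial, we apply offset feedback for a time
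\begin{equation}
\tau'=(2\pi+k_+\ell_1)/\nu .
\end{equation}
If such a stage starts with $R\ge b$, Result 2 shows that it ends with $R>b+\ell_1$. The next trial then ends with $R\ge b$, whatever its frequency. The correct trial starts this induction, so $R\ge b$ at $t_0=M(3\tau+\tau')$. Since $\tau$ and $\tau'$ are $O(\eps^{-1})$, this gives Eq.~\eqref{eq:t0} and proves Result 4.

\end{document}
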